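\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{{\rm h}}
\newcommand{\vv}{{\rm v}}
\newcommand{\nh}{\nabla_{\rm h}}
\newcommand{\Dh}{\Delta_{\rm h}}
\newcommand{\xh}{x_{\rm h}}
\newcommand{\yh}{y_{\rm h}}
\newcommand{\xih}{\xi_{\rm h}}
\newcommand{\uh}{u_{\rm h}}
\newcommand{\Gh}{G_{\rm h}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[$3$D inhomogeneous anisotropic Navier-Stokes equation]
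{Global existence and large time behavior for the $3$D inhomogeneous anisotropic Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{variable density, horizontal viscosity, global solutions, asymptotic profile, growth of Sobolev norms}
\subjclass[2020]{35Q30, 35B40, 76D03}

\begin{abstract}
We study the incompressible Navier-Stokes equation in $\R^3$ with variable density and with viscosity in the horizontal directions only. We prove that a unique global solution exists whenever the initial velocity is smooth, integrable and small, and the initial density is a positive Sobolev perturbation of a constant. This perturbation may be arbitrarily large. The velocity decays like the $2$D heat kernel, and its vertical component has the $L^2$ rate of the $3$D heat kernel. We also identify the asymptotic profile. It shows that the gradient of the density grows at most like $\log t$, and that for every nonconstant initial density this growth occurs for suitable arbitrarily small velocities.
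\end{abstract}
\maketitle

\section{Introduction}\label{s1}
This article deals with the Cauchy problem for the $3$D inhomogeneous Navier-Stokes equation without vertical viscosity:
\begin{align}\label{INS}
\begin{cases}
\pa_t\rho+u\cdot\nabla\rho=0, & t>0,\ x\in\R^3,\\
\rho(\pa_tu+u\cdot\nabla u)-\Dh u+\nabla P=0, & t>0,\ x\in\R^3,\\
\nabla\cdot u=0, & t\ge0,\ x\in\R^3,\\
(\rho,u)(0,x)=(\rho_0,u_0)(x), & x\in\R^3.
\end{cases}
\end{align}
The unknowns are the density $\rho>0$, the velocity $u=(\uh,u_3)$ and the pressure $P$. The subscript $\h$ marks the first two components of a vector, so that $\nh=(\pa_1,\pa_2)$ and $\Dh=\pa_1^2+\pa_2^2$.

Eddy viscosities in the ocean and the atmosphere are much larger along horizontal layers than across them \cite[Chapter 4]{Ped}, and the density of these fluids is not constant. System \eqref{INS} is the simplest incompressible model with both features.

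Our goal is to decide whether small velocities generate global solutions of \eqref{INS}. We show that they do, with no restriction on the size of $\rho_0-1$, and that
\[
\|u(t)\|_{L^p}=O(t^{-(1-\frac1p)}),\qquad \|u_3(t)\|_{L^2}=O(t^{-\frac34}),\qquad \|\nabla\rho(t)\|_{L^p}=O(\log t)
\]
as $t\to\infty$ for $2\le p\le\infty$. The logarithm cannot be removed.

We first review what is known. When $\rho\equiv1$, global existence for small data is due to Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}, and uniqueness in their class to Iftimie \cite{If}. Critical spaces were reached in \cite{Pa,CZ}. Ji, Wu and Yang \cite{JWY} obtained uniform Sobolev bounds together with $L^2$ decay, and Xu and Zhang \cite{XZ} found that $u_3$ decays faster than $\uh$. Fujii \cite{Fu} determined the $L^p$ rates and the asymptotic profiles for integrable data.

For variable density and the full Laplacian, the theory of small solutions goes back to Ladyzhenskaya and Solonnikov \cite{LS}; see also \cite{Li,Da,AGZ1,PZZ}. For smooth localized data one then has $\nabla u\in L^1(0,\infty;L^\infty)$, so the derivatives of the density stay bounded.

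The global results known to us that combine variable density, incompressibility and horizontal viscosity are two-dimensional. Gao, Peng and Yao \cite{GPY} treat small velocities in $\R^2$ when the density vanishes at infinity. Abidi, Gui and Zhang \cite{AGZ2} work in $\mathbb T\times\R$, assume that the velocity and the horizontal oscillation of the density are small, and bound $\nabla\rho$ by a growing exponential. Both papers rely on exponential decay, which comes from a Hardy or a Poincar\'e inequality and is not available for \eqref{INS}. In $\R^3$, Feng, Hong, Wang and Wu \cite{FHWW} construct global solutions of a compressible system with horizontal shear viscosity. There the pressure law and the bulk viscosity damp the density, which is close to a constant. In \eqref{INS} nothing damps the density. To our knowledge, global existence for \eqref{INS} has been open even for $\rho_0$ close to $1$.

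To state the results, fix an integer $s\ge30$ and a number $\Lambda\ge1$, which may be arbitrarily large. We assume throughout that
\begin{align}\label{H}
\Lambda^{-1}\le\rho_0\le\Lambda,\qquad \|\rho_0-1\|_{H^s}\le\Lambda,
\end{align}
and we measure the initial velocity in
\[
X^s:=H^s(\R^3)\cap L^1(\R^3)\cap L^1(\R^2_{\xh};H^5(\R_{x_3})).
\]
We put $\Gh(t,\xh):=(4\pi t)^{-1}e^{-|\xh|^2/(4t)}$ and $\jt:=1+t$.

\begin{thm}\label{thm1}
There are positive constants $\delta_1$ and $C$, depending only on $s$ and $\Lambda$, with the following property. Let $\rho_0$ satisfy \eqref{H}, and let $u_0\in X^s$ satisfy $\nabla\cdot u_0=0$ and $\ep:=\|u_0\|_{X^s}\le\delta_1$. Then \eqref{INS} has a unique solution such that
\[
\rho-1,\ u\in C([0,\infty);H^s(\R^3)),\qquad \nabla P\in C([0,\infty);L^2(\R^3)).
\]
For all $t\ge0$ and $2\le p\le\infty$ it satisfies
\begin{align}
&\|u(t)\|_{H^s}^2+\int_0^t\|\nh u(\tau)\|_{H^s}^2\,d\tau\le C\ep^2,\label{T1}\\
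&\|u(t)\|_{W^{1,p}}\le C\ep\jt^{-(1-\frac1p)},\qquad \|\nh u(t)\|_{L^2}\le C\ep\jt^{-1},\label{T2}\\
&\|u_3(t)\|_{L^2}\le C\ep\jt^{-\frac34}.\label{T3}
\end{align}
\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)] The rates in \eqref{T2} and \eqref{T3} are those found in \cite{Fu} for constant density.
\item[(2)] The condition $s\ge30$ lets us obtain all intermediate estimates by interpolation, and we have not tried to lower it. For constant density, global existence needs no integrability of $u_0$. We do not know whether this remains true for \eqref{INS}.
\end{itemize}
\end{rem}

The second theorem describes the long time dynamics. Let $\Phi$ be the flow of $u$, that is, $\pa_t\Phi(t,y)=u(t,\Phi(t,y))$ and $\Phi(0,y)=y$.

\begin{thm}\label{thm2}
There is $\delta_2=\delta_2(s,\Lambda)\in(0,\delta_1]$ such that the following statements hold for the solution of Theorem \ref{thm1} if $\ep\le\delta_2$.
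\begin{itemize}
\item[(1)] The function
\begin{align}\label{m}
m(x_3):=\int_{\R^2}(\rho_0u_{0,\h})(\yh,x_3)\,d\yh-\pa_3\int_0^\infty\!\!\int_{\R^2}(\rho u_3\uh)(\tau,\yh,x_3)\,d\yh d\tau
\end{align}
belongs to $H^5(\R)$, and for $j=0,1$ and $2\le p\le\infty$,
\begin{align}\label{prof}
\lim_{t\to\infty}t^{1-\frac1p}\big\|\pa_3^j\{\uh(t,x)-\Gh(t,\xh)m(x_3)\}\big\|_{L^p_x}=0.
\end{align}
\item[(2)] For $t\ge0$ and $2\le p\le\infty$,
\begin{align}\label{up}
\|\nh\rho(t)\|_{L^p}\le C,\qquad \|\pa_3\rho(t)\|_{L^p}\le C(1+\ep\log\jt).
\end{align}
\item[(3)] For every $y\in\R^3$, the limits $z(y):=\lim_{t\to\infty}\Phi_3(t,y)$ and $\gamma(y):=\lim_{t\to\infty}(\nh\rho)(t,\Phi(t,y))$ exist, and
\begin{align}\label{drift}
\lim_{t\to\infty}\frac{\Phi_\h(t,y)}{\log t}=\frac{m(z(y))}{4\pi},\qquad
\lim_{t\to\infty}\frac{(\pa_3\rho)(t,\Phi(t,y))}{\log t}=-\frac{m'(z(y))\cdot\gamma(y)}{4\pi}.
\end{align}
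\end{itemize}
\end{thm}

\begin{rem}
For $\rho\equiv1$, \eqref{prof} with $j=0$ is the expansion of \cite[Theorem 1.1]{Fu}. By \eqref{drift}, each particle settles at a limiting height and drifts horizontally by an amount of order $\log t$ that depends on this height. The drift shears the density without ever stopping.
\end{rem}

Consequently the uniform Sobolev bounds of the homogeneous theory do not extend to the pair $(\rho,u)$.

\begin{cor}\label{cor}
Let $\rho_0\not\equiv1$ satisfy \eqref{H}. There is a divergence free $\phi\in C_c^\infty(\R^3)$ such that, for all sufficiently small $\eta>0$, the solution with $u_0=\eta\phi$ satisfies
\[
\liminf_{t\to\infty}\frac{\|\pa_3\rho(t)\|_{L^p}}{\log t}>0\qquad(2\le p\le\infty).
\]
\end{cor}

The central idea of the proof is taken from \cite{Fu}. The term $\pa_3(u_3\uh)$ contains no horizontal derivative, but the relation $\pa_3u_3=-\nh\cdot\uh$ makes it integrable in time in norms based on $L^1(\R^2_{\xh})$. The integral equation then gives exactly the rate of the $2$D heat kernel. The exact rate is what we need here. The bound $\|\nabla u\|_{L^\infty}\le C\ep\jt^{-1}$ limits the growth of $\nabla\rho$ to $t^{C\ep}$, whereas any slower power would only give a stretched exponential.

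The density creates two further problems. It adds to the integral equation a term that is linear in $u$, has a large coefficient and loses two derivatives. We control this term by time weighted energy estimates of the kind used in \cite{Ho,PZZ}, and by interpolation between a decaying low norm and a bounded high norm, as in the two-tier method of \cite{GT}. Moreover, the highest norm of $\rho$ is only bounded by a fixed power of $t$. The highest norm of $u$ still stays bounded, because multiplication by a localized function gains almost one horizontal derivative (Lemma \ref{L:prod}).

The remaining sections are arranged in the following way. Section \ref{s2} reformulates the system, and Section \ref{s3} collects linear estimates. The a priori bounds are derived in Section \ref{s4} and yield Theorem \ref{thm1} in Section \ref{s5}. Section \ref{s6} studies the flow, and Section \ref{s7} contains the proofs of Theorem \ref{thm2} and Corollary \ref{cor}.

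\subsection*{Notation}
The letters $C$ and $c$ stand for positive constants depending only on $s$ and $\Lambda$. We write $\|\cdot\|:=\|\cdot\|_{L^2(\R^3)}$, $\jb\xi:=1+|\xi|$ and $\widehat g(\xi):=\int e^{-ix\cdot\xi}g(x)\,dx$. In mixed norms such as $L^1_\h H^5_\vv$ or $L^2_\vv L^q_\h$, the norm on the right is taken first. We set
\[
\|g\|_Z:=\|g\|_{H^6}+\|g\|_{L^1_\h H^5_\vv},\qquad
\|g\|_W:=\|\jb\xi^4\widehat g\|_{L^1},\qquad
\overline g(x_3):=\int_{\R^2}g(\yh,x_3)\,d\yh.
\]
Thus $\|g\|_{W^{4,\infty}}\le C\|g\|_W\le C\|g\|_{H^6}$ and $\|\overline g\|_{H^5(\R)}\le\|g\|_Z$. The Helmholtz projection is denoted by $\PP$. We use freely the interpolation inequalities for the spaces $H^k$ and the product estimate (see \cite[Chapter 2]{BCD})
\begin{align}\label{tame}
\|gh\|_{H^k}\le C(\|g\|_{H^2}\|h\|_{H^k}+\|g\|_{H^k}\|h\|_{H^2}).
\end{align}

\section{Integral Equations}\label{s2}
We call a solution of \eqref{INS} on $[0,T]$ \emph{regular} if
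\begin{gather*}
\rho-1,\ u\in C([0,T];H^s),\qquad \nh u\in L^2(0,T;H^s),\qquad \pa_t^2u\in C([0,T];L^2),\\
\pa_tu,\ \nabla P\in C([0,T];H^{s-2})\cap L^2(0,T;H^{s-1}).
\end{gather*}
The bounds $\Lambda^{-1}\le\rho\le\Lambda$ are preserved by transport. We introduce
\[
a:=\frac1\rho-1,\qquad F:=\Dh u-\nabla P=\rho(\pa_tu+u\cdot\nabla u),\qquad Q:=\sum_{i,j=1}^3\pa_iu_j\,\pa_ju_i.
\]
Since $\pa_3u_3=-\nh\cdot\uh$, every entry of $\nabla u$ other than $\pa_3\uh$ is a linear combination of entries of $\nh u$. Hence
\begin{align}\label{u3}
\|\nabla u_3\|_{H^k}\le C\|\nh u\|_{H^k},
\end{align}
and $Q$ is a sum of products of an entry of $\nabla u$ and an entry of $\nh u$. By orthogonality,
\begin{align}\label{orth}
\|F\|_{H^k}^2=\|\Dh u\|_{H^k}^2+\|\nabla P\|_{H^k}^2.
\end{align}

\begin{prop}\label{P:int}
A regular solution satisfies
\begin{align}
&u(t)=e^{t\Dh}u_0+\mathcal I[f](t),\qquad \mathcal I[f](t):=\int_0^te^{(t-\tau)\Dh}\PP f(\tau)\,d\tau,\label{int}\\
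&f:=aF-u\cdot\nabla u=-\pa_t\big((\rho-1)u\big)-\nabla\cdot(\rho u\otimes u),\label{f}\\
&\Delta P=-\nabla\log\rho\cdot F-\rho Q.\label{P}
\end{align}
\end{prop}
\begin{proof}
Division of the momentum equation by $\rho$ gives
\begin{align}\label{div}
\pa_tu+u\cdot\nabla u=(1+a)F.
\end{align}
This means $\pa_tu-\Dh u+\nabla P=f$, which implies \eqref{int}. It also means $f=\pa_tu-F$, and \eqref{f} follows from $F=\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)$. The divergence of \eqref{div} reads $Q=\nabla a\cdot F-(1+a)\Delta P$. As $\rho\nabla a=-\nabla\log\rho$, this is \eqref{P}.
\end{proof}

We also need the energy identity at the highest order.

\begin{lemm}\label{L:id}
Let $(\rho,u)$ solve \eqref{INS} with $\rho_0$ as in \eqref{H} and $u_0\in H^s$. Suppose that $\rho-1,u\in L^\infty(0,T;H^s)$, $\nh u\in L^2(0,T;H^s)$ and $\pa_tu\in L^2(0,T;H^{s-1})$. Then $\rho-1,u\in C([0,T];H^s)$. For $|\alpha|\le s$ and $v=\pa^\alpha u$,
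\begin{align}\label{id}
\frac12\frac d{dt}\int\rho|v|^2dx+\|\nh v\|^2=\int\rho\big([\pa^\alpha,a]F-[\pa^\alpha,u\cdot\nabla]u\big)\cdot v\,dx.
\end{align}
\end{lemm}
\begin{proof}
Apply $\pa^\alpha$ to \eqref{div} and multiply by $\rho$:
\[
\rho\pa_tv+\rho u\cdot\nabla v-\Dh v+\nabla\pa^\alpha P=\rho\big([\pa^\alpha,a]F-[\pa^\alpha,u\cdot\nabla]u\big).
\]
The right-hand side lies in $L^2_{t,x}$, since $F\in L^2(0,T;H^{s-1})$. For $|\alpha|<s$ we can test with $v$ directly. For $|\alpha|=s$, both $\pa_tv$ and $\nabla v$ are first order space derivatives of functions in $L^2_{t,x}$, and $\rho$ and $\rho u$ are Lipschitz in $x$. By the Friedrichs commutator lemma, the spatial mollifications of $v$ solve the same equation with right-hand sides that converge in $L^2_{t,x}$. The energy identity for their differences shows that they converge in $C([0,T];L^2)$, and \eqref{id} follows in the limit. The same argument applies to the transport equation for $\pa^\alpha\rho$.
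\end{proof}

\section{Linear Analysis}\label{s3}
We begin with the horizontal heat flow. These are versions of the linear estimates of \cite[Section 3]{Fu}. As we only need $p\ge2$, the projection $\PP$ can be handled as a bounded Fourier multiplier.

\begin{lemm}\label{L:heat}
Let $g\in Z$ be a vector field and $w(t):=e^{t\Dh}\PP g$.
\begin{itemize}
\item[(1)] $\jt^{\frac12}\|w(t)\|_{H^1}+\jt\big(\|\nh w(t)\|+\|w(t)\|_W\big)\le C\|g\|_Z$.
\item[(2)] If also $g\in L^1$, then $\|w_3(t)\|\le C\jt^{-\frac34}(\|g\|_{L^1}+\|g\|)$.
\item[(3)] For $j=0,1$ and $p=2,\infty$, we have $t^{1-\frac1p}\|\pa_3^j(w_\h(t)-\Gh(t)\overline{g_\h})\|_{L^p}\to0$ as $t\to\infty$.
\end{itemize}
\end{lemm}
\begin{proof}
For $t\le1$, (1) and (2) follow from the bound of $g$ in $H^6$ and $L^2$, respectively. Let $t\ge1$. The map $\xih\mapsto\jb{\xi_3}^5\widehat g(\xih,\xi_3)$ is continuous with values in $L^2(\R_{\xi_3})$, and it is bounded by $C\|g\|_Z$. By the Schwarz inequality in $\xi_3$,
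\[
\|w(t)\|_W\le C\|g\|_Z\int_{\R^2}\jb{\xih}^4e^{-t|\xih|^2}d\xih\le Ct^{-1}\|g\|_Z.
\]
The other bounds in (1) follow in the same way from Plancherel's theorem.

The third row of the symbol of $\PP$ has length $|\xih|/|\xi|$. Since
\begin{align}\label{ker}
\int_\R\frac{d\xi_3}{|\xi|^2}=\frac\pi{|\xih|},
\end{align}
we get $\|w_3(t)\|^2\le C\|g\|_{L^1}^2\int_{\R^2}|\xih|e^{-2t|\xih|^2}d\xih=Ct^{-\frac32}\|g\|_{L^1}^2$. This is (2).

The Fourier transform of $w_\h(t)-\Gh(t)\overline{g_\h}$ has the form $e^{-t|\xih|^2}r(\xi)$, where
\[
|r(\xi)|\le2|\widehat g(\xi)-\widehat g(0,\xi_3)|+\frac{|\xih|}{|\xi|}|\widehat g(0,\xi_3)|.
\]
So $\omega(\xih):=\|\jb{\xi_3}^2r(\xih,\cdot)\|_{L^2(\R)}$ is bounded and tends to $0$ as $\xih\to0$. The $L^\infty$ norm in (3) is at most $C\int e^{-t|\xih|^2}\omega\,d\xih$, and the square of the $L^2$ norm is at most $C\int e^{-2t|\xih|^2}\omega^2d\xih$. Both integrals are $o(t^{-1})$.
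\end{proof}

\begin{lemm}\label{L:duh}
Let $g$ be continuous with values in $Z$, and $\|g(t)\|_Z\le\jt^{-\frac{11}{10}}$ on its interval of definition. Then
\begin{align}\label{duh1}
\jt^{\frac12}\|\mathcal I[g](t)\|_{H^1}+\jt\big(\|\nh\mathcal I[g](t)\|+\|\mathcal I[g](t)\|_W\big)\le C.
\end{align}
If this interval is $[0,\infty)$, then for $j=0,1$ and $p=2,\infty$,
\begin{align}\label{duh2}
\lim_{t\to\infty}t^{1-\frac1p}\Big\|\pa_3^j\Big(\mathcal I[g]_\h(t)-\Gh(t)\int_0^\infty\overline{g_\h}(\tau)\,d\tau\Big)\Big\|_{L^p}=0.
\end{align}
\end{lemm}
\begin{proof}
Estimate \eqref{duh1} follows from Lemma \ref{L:heat} (1) and
\begin{align}\label{conv}
\int_0^t\jb{t-\tau}^{-\sigma}\jb\tau^{-\frac{11}{10}}d\tau\le C\jt^{-\sigma}\qquad(0\le\sigma\le1).
\end{align}
In \eqref{duh2}, the times $\tau\ge t/2$ contribute $O(t^{-\frac1{10}}\log t)$, again by Lemma \ref{L:heat} (1). For $\tau\le t/2$ and $t\ge2$, the quantity
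\[
t^{1-\frac1p}\big\|\pa_3^j\big((e^{(t-\tau)\Dh}\PP g(\tau))_\h-\Gh(t)\overline{g_\h}(\tau)\big)\big\|_{L^p}
\]
is at most $C\|g(\tau)\|_Z$. For fixed $\tau$ it tends to $0$, by Lemma \ref{L:heat} (3) and $t^{1-\frac1p}\|\Gh(t-\tau)-\Gh(t)\|_{L^p(\R^2)}\to0$. Dominated convergence gives \eqref{duh2}.
\end{proof}

From now on we fix
\[
\theta:=\frac1{2s}.
\]
The first inequality below is a substitute for the Hardy inequality, which fails in the plane.

\begin{lemm}\label{L:prod}
We have
\begin{align}
\|gh\|&\le C\|g\|_{H^2}\|h\|^\theta\|\nh h\|^{1-\theta},\label{loc}\\
\int|g_1g_2g_3|\,dx&\le C\|g_1\|_{H^1}\big(\|g_2\|\,\|\nh g_2\|\,\|g_3\|\,\|\nh g_3\|\big)^{\frac12}.\label{tri}
\end{align}
\end{lemm}
\begin{proof}
For $2<q<\infty$, the planar Gagliardo-Nirenberg inequality and H\"older's inequality in $x_3$ give $\|h\|_{L^2_\vv L^q_\h}\le C_q\|h\|^{\frac2q}\|\nh h\|^{1-\frac2q}$. For \eqref{loc}, take $q=2/\theta$ and use
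\[
\|g\|_{L^\infty_\vv L^{2/(1-\theta)}_\h}\le C\|g\|_{L^\infty_\vv H^1_\h}\le C\|g\|_{H^2}.
\]
For \eqref{tri}, take $q=4$ and use $\|g_1\|_{L^\infty_\vv L^2_\h}\le C\|g_1\|_{H^1}$.
\end{proof}

We close this section with the transport equation.

\begin{lemm}\label{L:tr}
Let $u$ be the velocity of a regular solution, and let $b\in C([0,T];H^s)$ solve $\pa_tb+u\cdot\nabla b=0$. Then
\begin{align*}
\frac d{dt}\|b\|_{H^4}&\le C\|u\|_W\|b\|_{H^4},\\
\frac d{dt}\|b\|_{H^s}&\le C\|u\|_W\|b\|_{H^s}+C\|b\|_{H^3}\|u\|_{H^s}^\theta\|\nh u\|_{H^s}^{1-\theta}.
\end{align*}
\end{lemm}
\begin{proof}
Since $\frac d{dt}\|\pa^\alpha b\|\le\|[\pa^\alpha,u\cdot\nabla]b\|$, the first bound follows from the Leibniz rule. For $|\alpha|\le s$ we have
\[
|\xi^\alpha-\zeta^\alpha|\,|\zeta|\le C|\xi-\zeta|\jb\zeta^s+C\jb{\xi-\zeta}^s|\zeta|.
\]
Hence the Fourier transform of the commutator is bounded by
\[
C(|\xi||\widehat u|)*(\jb\xi^s|\widehat b|)+C(\jb\xi^s|\widehat u|)*(|\xi||\widehat b|).
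\]
Young's inequality bounds the first convolution in $L^2$ by $C\|u\|_W\|b\|_{H^s}$. The second is a multiple of the Fourier transform of $gh$, where $\widehat g=|\xi||\widehat b|$ and $\widehat h=\jb\xi^s|\widehat u|$. We apply \eqref{loc} to this product.
\end{proof}

\section{Nonlinear Analysis}\label{s4}
In this section $(\rho,u)$ is a regular solution on $[0,T]$, with $\rho_0$ as in \eqref{H} and $\ep:=\|u_0\|_{X^s}>0$. We write $D(t):=\|\nh u(t)\|_{H^s}$. We assume that the following bounds hold for $0\le t\le T$ and some $A\in[\ep,A_0]$:
\begin{itemize}
\item[{\bf(A1)}] $\|u(t)\|_{H^s}\le A$ and $\int_0^TD(\tau)^2d\tau\le A^2$.
\item[{\bf(A2)}] $\|u(t)\|\le A\jt^{-\frac12}$ and $\|u(t)\|_W\le A\jt^{-1}$.
\end{itemize}
Here $A_0=A_0(s,\Lambda)\le1$ is a small constant, which is decreased finitely many times below. No constant depends on $T$, $\ep$ or $A$.

Some terms are linear in $u$ and have large coefficients, so the smallness of $A$ does not help with them. We shall bound them by quantities that are sublinear in $A$. Put
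\[
\kappa:=10^{-3},\qquad B:=\ep^{2\kappa}A^{1-2\kappa},\qquad B_1:=B^{\frac34}A^{\frac14},\qquad B_2:=B^{\frac12}A^{\frac12}=\ep^\kappa A^{1-\kappa}.
\]
Then $\ep\le B\le B_1\le B_2\le A$, and $B^rA^{1-r}$ is nonincreasing in $r$.

\subsection*{Growth Estimates for the Density}
Let $b$ range over the three functions $\rho-1$, $a$ and $\log\rho$, and set
\[
M(t):=1+\sum_b\|b(t)\|_{H^4},\qquad R(t):=1+\sum_b\|b(t)\|_{H^s}.
\]

\begin{lemm}\label{L:rho}
If $A_0$ is small enough, then
\[
M(t)^{4s}\le C\jt^\kappa,\qquad R(t)\le C\jt^{\frac35},\qquad \|b(t)\|_{H^6}\le C\jt^{\frac1{20}}.
\]
\end{lemm}
\begin{proof}
Each $b$ is transported by $u$, and $\|b(0)\|_{H^s}\le C$ by \eqref{H}. Lemma \ref{L:tr} and {\bf(A2)} give $M(t)\le C\jt^{CA}$. By H\"older's inequality and {\bf(A1)},
\[
\int_0^tA^\theta D^{1-\theta}d\tau\le At^{\frac{1+\theta}2}.
\]
The second estimate of Lemma \ref{L:tr} and Gronwall's lemma therefore give $R(t)\le C\jt^{CA+\frac{1+\theta}2}$. As $\theta\le1/60$, the first two claims hold for small $A_0$. Finally, $2/(s-4)\le1/13$, so interpolation gives $\|b\|_{H^6}\le CMR^{1/13}\le C\jt^{\kappa+3/65}$.
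\end{proof}

\subsection*{Decay Estimates for the Source Term}
We first transfer the decay of $u$ to $\nh u$ and $F$.

\begin{lemm}\label{L:low}
We have
\begin{align}\label{low}
\|u\|\le CB\jt^{-\frac12+\kappa},\qquad \|\nh u\|\le CB\jt^{-1+2\kappa},\qquad \|F\|\le CB\jt^{-\frac32+3\kappa}.
\end{align}
\end{lemm}
\begin{proof}
The energy identity
\begin{align}\label{E1}
\frac d{dt}\int\rho|u|^2dx+2\|\nh u\|^2=0
\end{align}
gives $\|u\|\le C\ep$. Writing $\|u\|=\|u\|^{2\kappa}\|u\|^{1-2\kappa}$ and using {\bf(A2)}, we get the first bound. It implies
\begin{align}\label{uu}
\|u\cdot\nabla u\|\le\|\nabla u\|_{L^\infty}\|u\|\le CB\jt^{-\frac32+\kappa}.
\end{align}
Multiplying \eqref{E1} by $\jt^{1-4\kappa}$ and integrating, we find
\begin{align}\label{W1}
\int_0^T\jb\tau^{1-4\kappa}\|\nh u\|^2d\tau\le CB^2.
\end{align}
Next, test the momentum equation with $\pa_tu$:
\[
\frac d{dt}\|\nh u\|^2+\int\rho|\pa_tu|^2dx\le C\|u\cdot\nabla u\|^2.
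\]
With the weight $\jt^{2-4\kappa}$, together with \eqref{uu} and \eqref{W1}, this yields
\begin{align}\label{W2}
\jt^{2-4\kappa}\|\nh u(t)\|^2+\int_0^t\jb\tau^{2-4\kappa}\big(\|\pa_tu\|^2+\|u\cdot\nabla u\|^2\big)d\tau\le CB^2.
\end{align}
Finally, differentiate the momentum equation in time and test with $\pa_tu$:
\begin{align*}
&\frac12\frac d{dt}\int\rho|\pa_tu|^2dx+\|\nh\pa_tu\|^2\\
&\qquad=-\int\big\{\pa_t\rho\,(\pa_tu+u\cdot\nabla u)+\rho\,\pa_tu\cdot\nabla u\big\}\cdot\pa_tu\,dx.
\end{align*}
Here $\|\pa_t\rho\|_{L^\infty}\le\|u\|_{L^\infty}\|\nabla\rho\|_{L^\infty}\le C\jt^{-1+\kappa}$. So the right-hand side is at most $C\jt^{-1+\kappa}(\|\pa_tu\|^2+\|u\cdot\nabla u\|^2)$. Also,
\[
\|\pa_tu(0)\|\le C(\|\Dh u_0\|+\|u_0\cdot\nabla u_0\|)\le C\ep.
\]
The weight $\jt^{3-5\kappa}$ and \eqref{W2} give $\jt^{3-5\kappa}\|\pa_tu(t)\|^2\le CB^2$. Together with \eqref{uu}, this proves the bound for $F$.
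\end{proof}

By \eqref{orth}, the last bound in \eqref{low} also holds for $\Dh u$ and $\nabla P$. Interpolation with $\|u\|_{H^{30}}\le A$ now gives
\begin{align}\label{mid}
\begin{aligned}
\|u\|_{H^7}&\le CB_1\jt^{-0.38},&\qquad \|\nh u\|_{H^6}&\le CB_1\jt^{-0.79},\\
\|\nh u\|_{H^2}&\le CB_1\jt^{-0.92},& \|\Dh u\|_{H^2}&\le CB_1\jt^{-1.39}.
\end{aligned}
\end{align}
Indeed, the $L^2$ norms enter with the exponents $\frac{23}{30}$, $\frac{23}{29}$, $\frac{27}{29}$ and $\frac{13}{14}$, all larger than $\frac34$.

The next lemma shows that $\nabla P$ is one derivative smoother than $\Dh u$.

\begin{lemm}\label{L:F}
We have
\begin{gather}
\|\nabla P\|_{H^{s-1}}+\|F\|_{H^{s-2}}\le CM\|\nh u\|_{H^{s-1}}+CB_1\jt^{-\frac34},\label{Ptop}\\
\|F\|_{H^2}\le CB_1\jt^{-\frac43},\qquad \|F\|_{H^6}\le CB_1\jt^{-\frac76}.\label{Fmid}
\end{gather}
\end{lemm}
\begin{proof}
By \eqref{P}, $\Delta P\in H^{s-2}$ at every time. Using $\|\nabla P\|_{H^{s-1}}\le C(\|\nabla P\|+\|\Delta P\|_{H^{s-2}})$ and \eqref{tame}, we get
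\begin{align*}
\|\nabla P\|_{H^{s-1}}&\le CM\big(\|\nabla P\|_{H^{s-2}}+\|\Dh u\|_{H^{s-2}}+\|Q\|_{H^{s-2}}\big)\\
&\quad+CR\big(\|\nabla P\|_{H^2}+\|\Dh u\|_{H^2}+\|Q\|_{H^2}\big).
\end{align*}
Interpolation and Young's inequality bound the two pressure terms on the right by
\[
\tfrac12\|\nabla P\|_{H^{s-1}}+C\big(M^{s-1}+R^{\frac{s-1}{s-3}}\big)\|\nabla P\|.
\]
By Lemma \ref{L:rho}, $M^{s-1}+R^{\frac{s-1}{s-3}}\le C\jt^{\frac23}$. So the last term is at most $CB\jt^{-\frac34}$. The structure of $Q$ gives
\begin{align*}
\|\Dh u\|_{H^{s-2}}+\|Q\|_{H^{s-2}}&\le C\|\nh u\|_{H^{s-1}},\\
\|Q\|_{H^2}&\le C\|u\|_W\|\nh u\|_{H^2}\le CB_1\jt^{-1.92}.
\end{align*}
Hence $R(\|\Dh u\|_{H^2}+\|Q\|_{H^2})\le CB_1\jt^{-0.79}$ by \eqref{mid}. This proves \eqref{Ptop} for $\nabla P$, and then for $F$ by \eqref{orth}.

In particular $\|F\|_{H^{28}}\le CA\jt^\kappa$. Interpolation with \eqref{low} gives \eqref{Fmid}, because
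\[
\tfrac{13}{14}\big(\tfrac32-3\kappa\big)-\kappa>\tfrac43,\qquad \tfrac{11}{14}\big(\tfrac32-3\kappa\big)-\kappa>\tfrac76.\qedhere
\]
\end{proof}

We can now estimate the source term $f$. This is where the faster decay of $u_3$ enters.

\begin{lemm}\label{L:f}
For $g\in H^6$,
\begin{align}\label{u3g}
\|u_3g\|_Z\le CA\jt^{-0.74}\|g\|_{H^6}.
\end{align}
Moreover, $\|f(t)\|_Z\le CB_1\jt^{-\frac{11}{10}}$.
\end{lemm}
\begin{proof}
For fixed $\xh$, the Leibniz rule and Agmon's inequality on the line give
\[
\|u_3g\|_{H^5(\R)}\le C\Big(\|u_3\|_{L^2(\R)}^{\frac12}\|\pa_3u_3\|_{L^2(\R)}^{\frac12}+\|\pa_3u_3\|_{H^4(\R)}\Big)\|g\|_{H^5(\R)}.
\]
We integrate this over $\xh$ with H\"older's inequality. In three dimensions, $\|u_3\|_{L^\infty}\le C\|\nabla u_3\|_{H^1}$, so that $\|u_3g\|_{H^6}\le C\|\nabla u_3\|_{H^5}\|g\|_{H^6}$. By \eqref{u3},
\[
\|u_3g\|_Z\le C\big(\|u\|^{\frac12}\|\nh u\|^{\frac12}+\|\nh u\|_{H^6}\big)\|g\|_{H^6}.
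\]
Now \eqref{u3g} follows from \eqref{low} and \eqref{mid}.

Since $H^5(\R)$ and $H^6(\R^3)$ are algebras, $\|gh\|_Z\le C\|g\|_{H^6}\|h\|_{H^6}$. Therefore
\begin{align*}
\|f\|_Z&\le C\|a\|_{H^6}\|F\|_{H^6}+C\|u\|_{H^6}\|\nh u\|_{H^6}+\|u_3\pa_3u\|_Z\\
&\le CB_1\big(\jt^{\frac1{20}-\frac76}+\jt^{-0.38-0.79}+\jt^{-0.74-0.38}\big).
\end{align*}
All three exponents are less than $-11/10$.
\end{proof}

\subsection*{Energy Estimates of the Highest Order}

\begin{lemm}\label{L:top}
If $A_0$ is small enough, then $\|u(t)\|_{H^s}^2+\int_0^tD^2d\tau\le CB_2^2$.
\end{lemm}
\begin{proof}
Let $|\alpha|=s$, $v=\pa^\alpha u$ and $L:=A^\theta D^{1-\theta}$. By \eqref{loc},
\begin{align}\label{gv}
\|gv\|\le C\|g\|_{H^2}L.
\end{align}
We estimate the right-hand side of \eqref{id}, expanding both commutators into sums over $0<\beta\le\alpha$.

The convection commutator consists of the terms
\[
\pa^\beta\uh\cdot\nh\pa^{\alpha-\beta}u\qquad\text{and}\qquad\pa^\beta u_3\,\pa_3\pa^{\alpha-\beta}u.
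\]
We use \eqref{tri} with $g_1=\nh\pa^{\alpha-\beta}u$ in the first case and $g_1=\pa^\beta u_3$ in the second. In both cases $\|g_1\|_{H^1}\le CD$, by \eqref{u3}. So these terms contribute at most $CAD^2$.

The other commutator produces the integrals
\[
J_\beta:=\int\rho\,\pa^\beta a\,\pa^{\alpha-\beta}F\cdot v\,dx.
\]
Suppose that $|\beta|\ge2$. We apply \eqref{gv} with $g=\pa^\beta a$ if $|\beta|\le s-2$, and with $g=\pa^{\alpha-\beta}F$ otherwise. This gives $|J_\beta|\le C\|a\|_{H^k}\|F\|_{H^{s+2-k}}L$ for some $k\in[4,s]$. Interpolating both factors between the cases $k=4$ and $k=s$, we obtain
\[
|J_\beta|\le C\big(M\|F\|_{H^{s-2}}+R\|F\|_{H^2}\big)L.
\]
Suppose that $|\beta|=1$. Then $\rho\,\pa^\beta a=-\ell$ with $\ell:=\pa^\beta\log\rho$, and $\|\ell\|_{H^3}\le M$. We insert $F=\Dh u-\nabla P$ and integrate the viscous part by parts:
\begin{align*}
J_\beta=\sum_{i=1}^2\int\pa_i\pa^{\alpha-\beta}u\cdot(\ell\,\pa_iv+v\,\pa_i\ell)\,dx+\int\ell\,\nabla\pa^{\alpha-\beta}P\cdot v\,dx.
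\end{align*}
By \eqref{gv},
\[
|J_\beta|\le CM\|\nh u\|_{H^{s-1}}(D+L)+CM\|\nabla P\|_{H^{s-1}}L.
\]

Put $E:=\int\rho\big(|u|^2+\sum_{|\alpha|=s}|\pa^\alpha u|^2\big)dx$, which is comparable to $\|u\|_{H^s}^2$. We add \eqref{E1} to the identities \eqref{id}, use Lemmas \ref{L:rho} and \ref{L:F}, and absorb $CAD^2$ by taking $A_0$ small. The result is
\[
\frac{dE}{dt}+cD^2\le CM^2\|\nh u\|_{H^{s-1}}(D+L)+CB_1\jt^{-\frac23}L.
\]
Now $\|\nh u\|_{H^{s-1}}\le C\|\nh u\|^{\frac1s}D^{1-\frac1s}$. The three resulting terms contain $D$ to the powers $2-\frac1s$, $2-\frac3{2s}$ and $1-\theta$. Young's inequality gives
\begin{align*}
\frac{dE}{dt}+\frac c2D^2&\le CM^{4s}\|\nh u\|^2+CM^{\frac{8s}3}A^{\frac23}\|\nh u\|^{\frac43}+C\big(B_1A^\theta\jt^{-\frac23}\big)^{\frac2{1+\theta}}\\
&\le CB_2^2\jt^{-\frac54}.
\end{align*}
In the last step we used Lemma \ref{L:rho}, \eqref{low} and $\theta\le1/60$. Since $E(0)\le C\ep^2$, integration in time proves the lemma.
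\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s5}
We need a local theory. It follows the usual semi-Galerkin scheme, and we include the argument.

\begin{prop}\label{P:loc}
Let $\rho_0$ satisfy \eqref{H} and let $u_0\in H^s$ be divergence free. Then \eqref{INS} has a regular solution on $[0,T]$, where $T>0$ depends only on $s$, $\Lambda$ and an upper bound for $\|u_0\|_{H^s}$. A regular solution is unique in the class of Theorem \ref{thm1}.
\end{prop}
\begin{proof}
Let $V_n$ be the space of divergence free $L^2$ fields with spectrum in $\{|\xi|\le n\}$, and let $\PP_n$ be the orthogonal projection onto $V_n$. We seek $u(t)\in V_n$ such that
\[
\pa_t\rho+u\cdot\nabla\rho=0,\qquad \PP_n(\rho\,\pa_tu+\rho u\cdot\nabla u)=\Dh u,\qquad (\rho,u)(0)=(\rho_0,\PP_nu_0).
\]
On $V_n$, the operator $w\mapsto\PP_n(\rho w)$ is symmetric and bounded below by $\Lambda^{-1}$. Its inverse is a Lipschitz function of $\rho\in L^\infty$. The map $u\mapsto\rho$ is Lipschitz from bounded subsets of $C([0,T];V_n)$ into $C([0,T];L^\infty)$. The contraction principle gives a local solution, which is global by \eqref{E1}.

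Put $Y:=1+\|\rho-1\|_{H^s}+\|u\|_{H^s}$ and $D:=\|\nh u\|_{H^s}$. For $1\le|\alpha|\le s$ we have $\|[\pa^\alpha,\rho]w\|\le CY\|w\|_{H^{|\alpha|-1}}$. Testing with $\pa^{2\alpha}w$ and arguing by induction on $k$, we obtain
\begin{align}\label{inv}
\|w\|_{H^k}\le CY^k\|\PP_n(\rho w)\|_{H^k}\qquad(w\in V_n,\ 0\le k\le s).
\end{align}
Thus $\|\pa_tu\|_{H^{s-2}}\le CY^{s+1}$ and $\|\pa_tu\|_{H^{s-1}}\le CY^{s+2}(1+D)$. Testing the equation with $\pa^{2\alpha}u$ for $|\alpha|\le s$ gives
\begin{align*}
\frac12\frac d{dt}\int\rho|\pa^\alpha u|^2dx+\|\nh\pa^\alpha u\|^2
&=-\int\big([\pa^\alpha,\rho]\pa_tu+[\pa^\alpha,\rho u\cdot\nabla]u\big)\cdot\pa^\alpha u\,dx\\
&\le CY^{s+4}(1+D).
\end{align*}
Also $\frac d{dt}\|\rho-1\|_{H^s}\le CY^2$. After Young's inequality, these estimates bound $Y$ and $\int D^2dt$ on an interval $[0,T]$ as in the statement, uniformly in $n$.

By the Arzel\`a-Ascoli theorem, a subsequence converges in $C([0,T];H^{s-1}_{\rm loc})$ to a solution that satisfies the hypotheses of Lemma \ref{L:id}. Hence $\rho-1,u\in C([0,T];H^s)$. We have
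\[
\pa_tu=(\PP\rho)^{-1}\big(\Dh u-\PP(\rho u\cdot\nabla u)\big).
\]
The operator $\PP\rho$ on divergence free fields obeys \eqref{inv} and is $C^1$ in time. This gives the remaining properties of a regular solution.

Let $(\widetilde\rho,\widetilde u,\widetilde P)$ be another solution, and put $r=\widetilde\rho-\rho$ and $w=\widetilde u-u$. Then $\pa_tr+\widetilde u\cdot\nabla r=-w\cdot\nabla\rho$ and
\[
\widetilde\rho(\pa_tw+\widetilde u\cdot\nabla w)-\Dh w+\nabla(\widetilde P-P)=-\widetilde\rho\,w\cdot\nabla u-r(\pa_tu+u\cdot\nabla u).
\]
Since $\nabla\rho$, $\nabla u$ and $\pa_tu+u\cdot\nabla u$ are bounded, Gronwall's lemma applied to $\int(r^2+\widetilde\rho|w|^2)dx$ shows that $r=0$ and $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume $\ep>0$, since otherwise $(\rho,u)=(\rho_0,0)$. There are three steps: global existence, the decay of $u$, and the faster decay of $u_3$.

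\smallskip\noindent{\bf Step 1. (Global existence)}

Let $T^*$ be the lifespan of the regular solution. For $T<T^*$, let $N(T)$ be the least number $A$ for which {\bf(A1)} and {\bf(A2)} hold on $[0,T]$. The function $N$ is continuous, and $N(0)\le C_0\ep$.

Suppose that $N(T)\le A$ with $\ep\le A\le A_0$. By \eqref{int}, Lemma \ref{L:heat} (1), \eqref{duh1} and Lemma \ref{L:f},
\begin{align}\label{close}
\jt^{\frac12}\|u(t)\|_{H^1}+\jt\big(\|\nh u(t)\|+\|u(t)\|_W\big)\le C(\ep+B_1).
\end{align}
Together with Lemma \ref{L:top}, this gives
\[
N(T)\le C_1\ep^\kappa A^{1-\kappa}.
\]
Choose $K\ge\max\{1,2C_0\}$ such that $C_1K^{-\kappa}\le1/2$. Let $\ep\le A_0/K$ and $A:=K\ep$. Then $N(0)\le A/2$, and $N(T)\le A$ implies $N(T)\le A/2$. By continuity, $N(T)\le A/2$ for all $T<T^*$.

If $T^*$ were finite, then $\|u\|_{H^s}$ and, by Lemma \ref{L:rho}, $\|\rho-1\|_{H^s}$ would be bounded on $[0,T^*)$. Proposition \ref{P:loc}, with a larger value of $\Lambda$, would extend the solution beyond $T^*$. Hence $T^*=\infty$, and \eqref{T1} holds.

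\smallskip\noindent{\bf Step 2. ($L^p$ decay estimates)}

All estimates of Section \ref{s4} now hold for $t\ge0$, with $A$, $B$, $B_1$ and $B_2$ bounded by $C\ep$. Thus \eqref{close} gives \eqref{T2} for $p=2$ and $p=\infty$. The other exponents follow by interpolation.

\smallskip\noindent{\bf Step 3. (The vertical component)}

Let $S(t):=\sup_{\tau\le t}\jb\tau^{\frac34}\|u_3(\tau)\|$. The norm $\|a\|$ is conserved, so for $\tau\le t$,
\[
\|f(\tau)\|_{L^1}\le\|a\|\,\|F\|+\|u\|\,\|\nh u\|+\|u_3\|\,\|\pa_3u\|\le C\ep(1+S(t))\jb\tau^{-\frac54}.
\]
By \eqref{int}, Lemma \ref{L:heat} (2), Lemma \ref{L:f} and \eqref{conv}, we get $S(t)\le C\ep+C\ep S(t)$. This proves \eqref{T3} if $\delta_1\le A_0/K$ is small enough.
\end{proof}

\section{Additional Estimates for the Solution}\label{s6}
In this section and the next, $(\rho,u)$ is the solution of Theorem \ref{thm1}. We first show that $\pa_3\uh$ is the only part of $\nabla u$ that can fail to be integrable in time.

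\begin{prop}\label{P:lip}
We have $\|\nh u(t)\|_{L^\infty}+\|u_3(t)\|_{W^{1,\infty}}\le C\ep\jt^{-\frac98}$.
\end{prop}
\begin{proof}
On each horizontal plane we use the embedding $W^{1,4}(\R^2)\subset L^\infty(\R^2)$ and Ladyzhenskaya's inequality. Taking the supremum in $x_3$, we find
\[
\|g\|_{L^\infty}\le C\|g\|_{H^2}^{\frac12}\|\nh g\|_{H^2}^{\frac12}.
\]
With $g=\nh u$ and \eqref{mid}, this bounds $\nh u$, and hence $\nabla u_3$, since $(0.92+1.39)/2>9/8$.

By \eqref{ker}, $\int|\xi|^{-2}(\lambda+|\xih|)^{-2}d\xi=2\pi^2/\lambda$ for $\lambda>0$. The Schwarz inequality gives
\[
\|\widehat{u_3}\|_{L^1}\le C\lambda^{\frac12}\|\nabla u_3\|+C\lambda^{-\frac12}\|\nh\nabla u_3\|.
\]
Optimizing in $\lambda$ and using $\pa_3u_3=-\nh\cdot\uh$, we get $\|u_3\|_{L^\infty}\le C\|\nh u\|^{\frac12}\|\Dh u\|^{\frac12}$. We conclude again by \eqref{mid}.
\end{proof}

\begin{prop}\label{P:flow}
Let $\Gamma(t,y):=(\nabla\rho)(t,\Phi(t,y))$. There is $\delta_2\in(0,\delta_1]$ such that, if $\ep\le\delta_2$, then for all $t\ge0$ and $y\in\R^3$,
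\begin{align}
|\Phi_3(t,y)-y_3|&\le C\ep,& |\Phi_\h(t,y)-\yh|&\le C\ep\log\jt,\label{Phi}\\
|\Gamma_\h(t,y)-\nh\rho_0(y)|&\le C\ep|\nabla\rho_0(y)|,& |\Gamma_3(t,y)|&\le C(1+\ep\log\jt)|\nabla\rho_0(y)|.\label{Gam}
\end{align}
Moreover, $\Phi_3(t,y)$ and $\Gamma_\h(t,y)$ converge as $t\to\infty$.
\end{prop}
\begin{proof}
The claims on $\Phi$ follow from \eqref{T2} and Proposition \ref{P:lip}. We have $\pa_t\Gamma_j=-(\pa_ju)(t,\Phi)\cdot\Gamma$, so Proposition \ref{P:lip} gives
\begin{align}\label{ode}
|\pa_t\Gamma_\h|\le C\ep\jt^{-\frac98}|\Gamma|,\qquad
|\pa_t\Gamma_3+(\pa_3\uh)(t,\Phi)\cdot\Gamma_\h|\le C\ep\jt^{-\frac98}|\Gamma_3|.
\end{align}
Fix $y$ and let $\mu(t):=\sup_{\tau\le t}|\Gamma_\h(\tau,y)|$. The second inequality, \eqref{T2} and Gronwall's lemma give
\[
|\Gamma_3(t,y)|\le C|\nabla\rho_0(y)|+C\ep\mu(t)\log\jt.
\]
Since $\jt^{-\frac98}\log\jt$ is integrable, the first inequality in \eqref{ode} yields
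\[
\int_0^t|\pa_t\Gamma_\h|\,d\tau\le C\ep\big(|\nabla\rho_0(y)|+\mu(t)\big).
\]
For small $\ep$ this implies $\mu(t)\le2|\nabla\rho_0(y)|$. Both \eqref{Gam} and the convergence of $\Gamma_\h$ follow.
\end{proof}

\section{Proofs of Theorem \ref{thm2} and Corollary \ref{cor}}\label{s7}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{int}, Lemma \ref{L:heat} (3), \eqref{duh2} and Lemma \ref{L:f}, the limit \eqref{prof} holds with $m$ replaced by
\[
\widetilde m:=\overline{u_{0,\h}}+\int_0^\infty\overline{f_\h}(\tau)\,d\tau\in H^5(\R).
\]
This is first obtained for $p=2,\infty$, and then for all $p$ by interpolation.

We show that $\widetilde m=m$. Since
\[
\sup_{\xh}\|\rho(t,\xh,\cdot)-1\|_{H^3(\R)}\le C\|\rho(t)-1\|_{H^6},
\]
Lemma \ref{L:rho}, \eqref{u3g} and \eqref{mid} give $\|\rho u_3\uh\|_{L^1_\h H^3_\vv}\le C\ep^2\jt^{0.05-0.74-0.38}$. Hence
\begin{align}\label{n}
n:=\int_0^\infty\overline{\rho u_3\uh}\,d\tau\quad\text{satisfies}\quad\|n\|_{H^3(\R)}\le C\ep^2.
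\end{align}
Integrate the horizontal part of \eqref{f} over $(0,t)\times\R^2$. The horizontal derivatives disappear, because $\rho u\otimes u\in W^{1,1}(\R^3)$. We obtain
\[
\int_0^t\overline{f_\h}\,d\tau=\overline{(\rho_0-1)u_{0,\h}}-\overline{(\rho-1)\uh}(t)-\pa_3\int_0^t\overline{\rho u_3\uh}\,d\tau.
\]
The middle term is bounded in $L^1(\R)$ by $\|\rho_0-1\|\,\|u(t)\|$, which tends to $0$. Therefore $\widetilde m=\overline{\rho_0u_{0,\h}}-n'=m$, and (1) is proved.

Statement (2) follows from \eqref{Gam}, since $\Phi(t,\cdot)$ preserves Lebesgue measure.

The limits $z(y)$ and $\gamma(y)$ exist by Proposition \ref{P:flow}. By \eqref{Phi}, $t\Gh(t,\Phi_\h(t,y))\to1/(4\pi)$. So \eqref{prof} with $p=\infty$ gives
\[
\lim_{t\to\infty}t\,(\pa_3^j\uh)(t,\Phi(t,y))=\frac{m^{(j)}(z(y))}{4\pi}\qquad(j=0,1).
\]
For $j=0$, integration of $\pa_t\Phi_\h=\uh(t,\Phi)$ gives the first limit in \eqref{drift}. For $j=1$, \eqref{ode} and \eqref{Gam} show that $t\,\pa_t\Gamma_3\to-m'(z(y))\cdot\gamma(y)/(4\pi)$. Integration gives the second limit.
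\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $\rho_0-1$ is nonzero and square integrable, so it depends on $\xh$. Choose $y^*$ with $e:=\nh\rho_0(y^*)\ne0$. Take a nonzero $\psi\in C_c^\infty(\R^2)$ with $\psi\ge0$, and take $\chi\in C_c^\infty(\R)$ with $\chi'(y_3^*)=0$ and $\chi''(y_3^*)=1$. The field
\[
\phi(x):=\big(\psi(\xh)\chi'(x_3)\,e,\ -\chi(x_3)\,e\cdot\nh\psi(\xh)\big)
\]
is divergence free. The function $m_0:=\overline{\rho_0\phi_\h}=\overline{\rho_0\psi}\,\chi'e$ belongs to $C_c^2(\R)$, and
\[
m_0'(y_3^*)\cdot\nh\rho_0(y^*)=\overline{\rho_0\psi}(y_3^*)\,|e|^2>0.
\]
Hence $m_0'(y_3)\cdot\nh\rho_0(y)\ge c_0>0$ on some ball $U$ centered at $y^*$.

Let $u_0=\eta\phi$ with $\eta>0$ small. By \eqref{m} and \eqref{n}, $\|m'-\eta m_0'\|_{L^\infty}=O(\eta^2)$. By \eqref{Phi} and \eqref{Gam}, $z(y)=y_3+O(\eta)$ and $\gamma(y)=\nh\rho_0(y)+O(\eta)$, uniformly in $y$. For small $\eta$ it follows that
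\[
m'(z(y))\cdot\gamma(y)\ge c_0\eta-O(\eta^2)\ge\frac{c_0\eta}2\qquad(y\in U).
\]
Since $\Phi(t,\cdot)$ preserves measure, \eqref{drift} and Fatou's lemma give
\[
\liminf_{t\to\infty}\frac{\|\pa_3\rho(t)\|_{L^p}}{\log t}\ge\frac{c_0\eta}{8\pi}|U|^{\frac1p}
\]
for $2\le p<\infty$. For $p=\infty$ the same bound follows directly from \eqref{drift}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGZ1} H. Abidi, G. Gui and P. Zhang, \emph{On the decay and stability of global solutions to the 3D inhomogeneous Navier-Stokes equations}, Comm. Pure Appl. Math. 64 (2011), 832--881.
\bibitem{AGZ2} H. Abidi, G. Gui and P. Zhang, \emph{Global well-posedness of 2-D incompressible anisotropic Navier-Stokes equations with variable density}, arXiv:2603.16409.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, \emph{Fluids with anisotropic viscosity}, M2AN Math. Model. Numer. Anal. 34 (2000), 315--335.
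\bibitem{CZ} J.-Y. Chemin and P. Zhang, \emph{On the global wellposedness to the 3-D incompressible anisotropic Navier-Stokes equations}, Comm. Math. Phys. 272 (2007), 529--566.
\bibitem{Da} R. Danchin, \emph{Density-dependent incompressible viscous fluids in critical spaces}, Proc. Roy. Soc. Edinburgh Sect. A 133 (2003), 1311--1334.
\bibitem{FHWW} Z. Feng, G. Hong, Y. Wang and J. Wu, \emph{Global stability and nonlinear asymptotics for the three-dimensional compressible Navier-Stokes-Fourier system with horizontal shear viscosity}, arXiv:2611.24332.
\bibitem{Fu} M. Fujii, \emph{Large time behavior of solutions to the 3D anisotropic Navier-Stokes equation}, arXiv preprint (2021); Nonlinear Anal. Real World Appl. (2023).
\bibitem{GPY} J. Gao, L. Peng and Z. Yao, \emph{Well-posedness and exponential stability of the inhomogeneous anisotropic incompressible Navier-Stokes equation with far-field vacuum in two-dimensional whole space}, arXiv:2306.09691.
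\bibitem{GT} Y. Guo and I. Tice, \emph{Almost exponential decay of periodic viscous surface waves without surface tension}, Arch. Ration. Mech. Anal. 207 (2013), 459--531.
\bibitem{Ho} D. Hoff, \emph{Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations 120 (1995), 215--254.
\bibitem{If} D. Iftimie, \emph{A uniqueness result for the Navier-Stokes equations with vanishing vertical viscosity}, SIAM J. Math. Anal. 33 (2002), 1483--1493.
\bibitem{JWY} R. Ji, J. Wu and W. Yang, \emph{Stability and optimal decay for the 3D Navier-Stokes equations with horizontal dissipation}, J. Differential Equations 290 (2021), 57--77.
\bibitem{LS} O. A. Ladyzhenskaya and V. A. Solonnikov, \emph{Unique solvability of an initial- and boundary-value problem for viscous incompressible nonhomogeneous fluids}, J. Soviet Math. 9 (1978), 697--749.
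\bibitem{Li} P.-L. Lions, \emph{Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models}, Oxford University Press, 1996.
\bibitem{Pa} M. Paicu, \emph{\'Equation anisotrope de Navier-Stokes dans des espaces critiques}, Rev. Mat. Iberoam. 21 (2005), 179--235.
\bibitem{PZZ} M. Paicu, P. Zhang and Z. Zhang, \emph{Global unique solvability of inhomogeneous Navier-Stokes equations with bounded density}, Comm. Partial Differential Equations 38 (2013), 1208--1234.
\bibitem{Ped} J. Pedlosky, \emph{Geophysical Fluid Dynamics}, 2nd ed., Springer, 1987.
\bibitem{XZ} L. Xu and P. Zhang, \emph{Enhanced dissipation for the third component of 3D anisotropic Navier-Stokes equations}, J. Differential Equations 335 (2022), 464--496; arXiv:2107.06453.
\end{thebibliography}

\end{document}
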